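# Black branes for non-relativistic CFTs at every temperature and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Schrödinger spacetimes, with $d$ spatial dimensions and dynamical exponent $z>1$, can be heated. For $z<2+d/2$ we prove that gravity coupled only to the massive vector that supports the vacuum has a regular, asymptotically Schrödinger black brane at every temperature and every particle density. For $z\ge 2+d/2$ we prove that no such black brane exists for any matter obeying the null energy condition. We find the dilute equation of state and show that the entropy vanishes at zero temperature. The construction is non-perturbative and uses no numerics, but the solutions are not in closed form.

## 1. Introduction

Non-relativistic critical systems are observed at nonzero temperature and density, so a gravity description of them needs black holes. The proposed vacuum for a Galilean, scale-invariant theory is [1,2]

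$$
ds^2=-\frac{dt^2}{r^{2z}}+\frac{d\vec x^{\,2}+2\,d\xi\,dt}{r^2}+\frac{dr^2}{r^2},\qquad A=\frac{c\,dt}{r^z},\qquad c^2=\frac{2(z-1)}{z}. \tag{1.1}
$$

It solves the Einstein–Proca theory

$$
16\pi G\,\mathcal L=R+n(n-1)-\tfrac14F^2-\tfrac12m^2A^2,\qquad n=d+2,\quad m^2=z(z+d), \tag{1.2}
$$

which is the London limit of the bulk superconductor of [1]. The finite-temperature geometry was left open there.

For $z=d=2$, black branes were soon obtained by a null Melvin twist [3–5], and twisting other branes gives further isolated cases [6]. Kovtun and Nickel [7] treated $z=2$ in general dimension and posed the problem of $z\neq2$. All these solutions need fields beyond those in (1.2). Solutions with arbitrary $z$ were reported in [8], but they have hyperscaling violation and a running dilaton, so they do not approach (1.1). To our knowledge no Schrödinger black brane of (1.2) itself has been constructed, even at $z=2$.

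In this note we settle the existence question for all $d$ and $z$. Let $T$ be the temperature, and let $s$ and $\rho$ be the entropy and $\xi$-momentum (particle number) per unit volume of $(\xi,\vec x)$. The scaling dimension of $\rho$ is [9]

$$
\nu=d+4-2z ,
$$

so the scale-invariant measure of density is $\Gamma=16\pi G\rho/(2\pi T)^{\nu/z}$.

**Theorem.** *Let $d\ge1$ and $z>1$.*

**(A)** *If $z\ge2+d/2$, no asymptotically Schrödinger black brane obeys the null energy condition.*

**(B)** *If $z<2+d/2$, the theory (1.2) has an asymptotically Schrödinger black brane for every $T>0$ and $\rho>0$.*

**(C)** *For the solutions constructed in (B), $s\to0$ as $T\to0$ at fixed $\rho$. As $\Gamma\to0$,*

$$
s^{d+4}=\Big(\frac{n}{16\pi G}\Big)^2\Big(\frac{4\pi}{n}\Big)^{2n}\rho^{\,d+2}\,T^{\,d}\,\big(1+o(1)\big). \tag{1.3}
$$

Section 2 defines the terms and reduces the field equations to six first-order equations. Section 3 identifies the charges and proves (A). Section 4 proves (B) and (C), and section 5 lists what remains open.

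Two of our tools are borrowed. Radially conserved charges were used for Lifshitz branes of the same theory in [10], and the strategy of strict exits is Ważewski's [11]. The main new ingredient is a set of identities, (4.1)–(4.4), that control the fully nonlinear flow.

## 2. Geometry

### 2.1 Asymptotics

Consider translation-invariant metrics

$$
ds^2=du^2+\gamma_{ij}(u)\,dX^idX^j .
$$

A prime denotes $d/du$. With $K_{ij}=\frac12\gamma_{ij}'$, $\Omega=\sqrt{-\det\gamma}$ and $\theta=\Omega'/\Omega$,

$$
R^i{}_j=-\Omega^{-1}(\Omega K^i{}_j)' . \tag{2.1}
$$

The boundary is at $u\to\infty$, where $r\propto\exp(-u)$. The one-forms

$$
dt/r^z,\qquad d\xi/r^{2-z},\qquad d\vec x/r \tag{2.2}
$$

are invariant under dilatations. A solution is *asymptotically Schrödinger* if the components of its fields and their first $u$-derivatives in this basis differ from those of (1.1) by $O(r^\delta)$, for some $\delta>0$. The $z=2$ solutions of [7] have this property.

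A solution is a *black brane* if it is regular for $u>0$ and has a non-degenerate Killing horizon at $u=0$. In an orthonormal frame whose timelike vector lies along the horizon generator, $K_{00}=-1/u+O(1)$ and the other components of $K$ are bounded as $u\to0$.

### 2.2 Einstein's equations

Our black branes have the form

$$
ds^2=du^2-\omega_0^2+\omega_1^2+S^2d\vec x^{\,2},\qquad \omega_0=V(d\tau+w\,dy),\qquad \omega_1=U\,dy,
$$

$$
A=a\,\omega_0+b\,\omega_1,\qquad F=du\wedge(e\,\omega_0+f\,\omega_1).
$$

Write $\alpha=V'/V$, $\beta=U'/U$ and $h=S'/S$. Then $\Omega=VUS^d$ and $\theta=\alpha+\beta+dh$. We will use the bilinears

$$
I=e^2-f^2,\quad J=b^2-a^2,\quad N=ea-fb,\quad W=eb-fa,\qquad W^2=N^2+IJ .
$$

We introduce one more function $p$ and impose

$$
\alpha=h+p+\tfrac12ea,\qquad \beta=h-\tfrac12fb,\qquad w'=faU/V, \tag{2.3}
$$

so that $\theta=nh+p+\frac12N$. The field equations then follow from the system

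$$
\begin{aligned}
a'&=e-\alpha a, & b'&=f(1-a^2)-\beta b,\\
e'&=(m^2-f^2)a-(\beta+dh)e,\qquad & f'&=m^2b-(\alpha+dh)f,\\
h'&=n-\theta h-\frac{I}{2(n-1)}, & p'&=-\theta p,
\end{aligned} \tag{2.4}
$$

together with the constraint

$$
n(n-1)(1-h^2)=(n-1)h(2p+N)-pfb-\tfrac12faW+\tfrac12I+\tfrac12m^2J . \tag{2.5}
$$

To check this, put $E_i=A_i'$. The first line of (2.4) says $F=dA$, and the second is the Proca equation $(\Omega E^i)'=m^2\Omega A^i$. The Einstein equation is

$$
R_{\mu\nu}=-ng_{\mu\nu}+\tfrac12F_{\mu\lambda}F_\nu{}^\lambda-\frac{F^2}{4(n-1)}g_{\mu\nu}+\tfrac12m^2A_\mu A_\nu .
$$

Its $\vec x$ components give the equation for $h'$. After subtracting these and using the Proca equation, the $(\tau,y)$ block states that

$$
Q^i{}_j=\Omega\big(K^i{}_j-h\,\delta^i_j+\tfrac12E^iA_j\big)
$$

is constant. The frame components of $K$ are $K_{00}=-\alpha$, $K_{11}=\beta$ and $K_{01}=-Vw'/2U$. Hence (2.3) gives

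$$
Q=\Omega\,\partial_\tau\otimes\Big[p\,(d\tau+w\,dy)-\frac{WU}{2V}\,dy\Big].
$$

This is constant, because (2.4) implies $(\Omega p)'=0$ and

$$
W'=(\alpha-\beta-\theta)W+2pfa . \tag{2.6}
$$

The remaining nontrivial equation is the Hamiltonian constraint $\theta^2-\operatorname{tr}K^2=n(n-1)-\frac12I-\frac12m^2J$, which is (2.5). By the Bianchi identity, the difference of its two sides is a constant times $\Omega^{-2}$ on any solution of (2.4).

### 2.3 Horizon

For each $q=(b_0,e_0)$ there is a solution of (2.4) with $b=b_0+O(u^2)$, $e=e_0+O(u^2)$ and

$$
p=\frac1u+O(u),\qquad \Big(\frac au,\frac fu,\frac hu\Big)=\frac12\Big(e_0,\ m^2b_0,\ n-\frac{e_0^2}{2(n-1)}\Big)+O(u^2). \tag{2.7}
$$

Indeed, with $\sigma=u^2$, the variables $Y=(b,e,up,a/u,f/u,h/u)$ obey a polynomial system $\sigma\,dY/d\sigma=\mathcal F(\sigma,Y)$. At $\sigma=0$, $\mathcal F$ vanishes on the values above, and its Jacobian is triangular with eigenvalues $0,-\frac12,-1$. The Briot–Bouquet theorem states that if no eigenvalue is a positive integer, there is a unique analytic solution with those initial values, and it depends analytically on parameters. So $Y$ is analytic in $(u^2,q)$.

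The constraint holds, since its violation is both bounded and proportional to $\Omega^{-2}\sim u^{-2}$.

We normalize $V/u=U=S=1$ and $w=0$ at $u=0$. The functions $V/u$, $U$, $S$, $w$, $a/u$ and $b$ are analytic in $u^2$. The metric and $A$ are therefore analytic in the Kruskal coordinates $(u\cosh\tau,u\sinh\tau)$. The horizon is generated by $\partial_\tau$ with unit surface gravity. The conservation of $Q$ now reads

$$
\Omega p=1,\qquad WU^2S^d=e_0b_0+2w . \tag{2.8}
$$

## 3. Correspondence

### 3.1 Charges

Suppose a solution exists for all $u>0$ and tends exponentially to the fixed point

$$
(a,b,e,f,h,p)=(c,\,c,\,zc,\,zc,\,1,\,0). \tag{3.1}
$$

Then $\alpha\to z$, $\beta\to2-z$ and $fa\to2(z-1)$. With $r=\exp(-u)$, the quantities $Vr^z$, $Ur^{2-z}$, $Sr$ and $w$ have limits $V_\infty$, $U_\infty$, $S_\infty$ and $w_\infty$, and $w_\infty-w=(U/V)(1+O(r^\delta))$.

Define $t=V_\infty(\tau+w_\infty y)$ and $\xi=U_\infty y$, and rescale $\vec x$ by $S_\infty$. Up to errors $O(r^\delta)$ in the basis (2.2),

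$$
\omega_0=\frac{dt}{r^z}-\frac{d\xi}{r^{2-z}},\qquad \omega_1=\frac{d\xi}{r^{2-z}} .
$$

The metric, $A$, $K$ and $F$ all approach their values in (1.1), so the solution is asymptotically Schrödinger.

The horizon generator is $\partial_\tau=V_\infty\partial_t$. The particle number density is the Noether charge of $\partial_\xi$, namely $\rho=-Q^t{}_\xi/8\pi G$, evaluated in the new coordinates. Thus

$$
2\pi T=\frac1{V_\infty},\qquad 4Gs=\frac1{U_\infty S_\infty^d},\qquad 16\pi G\rho=\frac{e_0b_0+2w_\infty}{U_\infty^2S_\infty^d}. \tag{3.2}
$$

By (2.8),

$$
\Gamma=\lim_{u\to\infty}WV^{\nu/z}. \tag{3.3}
$$

A dilatation preserves the boundary conditions and rescales $(T,s,\rho)$ with weights $(z,\,n-z,\,\nu)$. To prove (B) it is therefore enough to realize every $\Gamma\in(0,\infty)$.

### 3.2 A bound on $z$

We now prove (A). The argument uses only section 2.1, so it assumes neither rotational symmetry nor particular matter.

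Parallel transport a vector $\ell$ tangent to the slices, so that $\ell'^{\,i}=-K^i{}_j\ell^j$. In the vacuum, $K_{ij}dX^idX^j=\gamma_{ij}dX^idX^j-(z-1)dt^2/r^{2z}$. The components $\hat\ell$ in the basis (2.2) therefore obey

$$
\hat\ell'=\big(M+O(r^\delta)\big)\hat\ell,\qquad M\hat\ell=(z-1)\big(\hat\ell^t,\ \hat\ell^t-\hat\ell^\xi,\ \vec0\big).
$$

The matrix $M$ is diagonalizable. Its lowest eigenvalue is $1-z$, with eigenvector $\hat\xi$ along the $\xi$ direction. Iterating the variation-of-constants formula from $u=\infty$ gives a solution

$$
\hat\ell=r^{z-1}\big(\hat\xi+O(r^\delta)\big).
$$

The norm of $\ell$ is constant and tends to zero, so $\ell$ is null. It follows that $K(\ell,\ell)=O(r^{2z-2+\delta})$. Since $\Omega\sim r^{-n}$,

$$
\Omega K(\ell,\ell)=O(r^{\delta-\nu}). \tag{3.4}
$$

On the other hand, (2.1) and the null energy condition give

$$
\big(\Omega K(\ell,\ell)\big)'=-\Omega R(\ell,\ell)\le0 .
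$$

Near the horizon, every nonzero null vector has $K(\ell,\ell)=(\ell^0)^2(-1/u+O(1))<0$. So $\Omega K(\ell,\ell)$ stays below a negative constant as $u\to\infty$. This is compatible with (3.4) only if $\nu\ge\delta>0$, which means $z<2+d/2$. ∎

## 4. Existence

From now on $1<z<2+d/2$. The constants $C$, $\delta$ and those implicit in $O(\cdot)$ depend only on $d$ and $z$, except in horizon expansions or where stated.

The vacuum is an unstable fixed point of (2.4), so the horizon data must be tuned. We look for solutions that stay in the region $h,N,J>0$.

### 4.1 Identities

Differentiating with (2.4) gives

$$
\begin{aligned}
N'&=-\theta N+I-m^2J,\\
I'&=2m^2N-2(n-1)hI+efW+2pf^2,\\
J'&=-(2-a^2)N-2\beta J+2pa^2 .
\end{aligned} \tag{4.1}
$$

Using $efW=fbI-f^2N$, these imply

$$
(I-m^2J)'=(4m^2-f^2-m^2a^2)N-2\beta(I-m^2J)-2dhI-2p(m^2a^2-f^2). \tag{4.2}
$$

Where $a\neq0$ we also have

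$$
(ma-f)'=-\Big(\alpha+\frac{mb}{a}\Big)(ma-f)+\frac{mN}{a}+dhf . \tag{4.3}
$$

Finally, let $v=W/2p$, which obeys $v'=(\alpha-\beta)v+fa$ by (2.6). Define $\Phi=v(2-a^2)-ab$. Then

$$
\Phi'=(\alpha-\beta)v(2-a^2)-2pv-2va(e-\alpha a)+(\alpha+\beta)ab .
$$

Eliminating $ab$ in favor of $\Phi$ and using (2.3),

$$
\Phi'=-(\alpha+\beta)\Phi+(4h+2p)\,v . \tag{4.4}
$$

### 4.2 Exits

Take the horizon data in the triangle

$$
\mathcal D=\{0\le mb_0\le e_0\le e_*\}\setminus\{0\},\qquad e_*^2=2n(n-1).
$$

By (2.7), the functions $h/u$, $N/u$ and $J$ are all positive at $u=0$ exactly when $q$ is interior to $\mathcal D$. Let the *exit time* $u_q$ be the first $u\geq0$ at which one of them vanishes. On the edges of $\mathcal D$, $u_q=0$. We say that $q$ *survives* if $u_q=\infty$.

**Lemma 1.** *For interior $q$, the solution does not blow up before it exits. For finite $u$ with $0<u\le u_q$,*

$$
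a,b,e,f,W,I>0,\qquad a^2<2,\qquad f<ma,\qquad h<1,\qquad p\le1/u .
$$

*If $q$ survives, all six variables are bounded on $u\ge1$, uniformly in $q$.*

*Proof.* The functions $a,b,e,f$ start positive. While they remain so, $a'\ge-\alpha a$ and $f'\ge-(\alpha+dh)f$, so neither $a$ nor $f$ can reach zero. Also $b\ge a$ because $J\ge0$, and $e\ge fb/a\geq f$ because $N\ge0$. Equation (2.6) then gives $W>0$. If $e=f$, these inequalities would force $a=b$ and $W=0$, so $I>0$.

Both $\Phi\simeq\frac12e_0b_0u$ and $ma-f\simeq\frac12m(e_0-mb_0)u$ start positive. They stay positive by (4.4) and (4.3), and $\Phi>0$ implies $a^2<2$. The bounds on $h$ and $p$ follow from $h'<n(1-h^2)$ and $p'\le-p^2$.

Since $h'\le n-I/2(n-1)$ and $0\le h<1$, the integral of $I$ over any interval of length at most one is bounded by $C$. So is that of $e^2=I+f^2$. As $e'\le m^2a+\frac12ae^2$, the function $e$ cannot blow up. The constraint gives

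$$
\tfrac12m^2(b^2-a^2)\le n(n-1)+pfb+\tfrac12faeb ,
$$

which bounds $b$ in terms of $e$ and $p$.

For a survivor, (4.1) gives $I'\ge-2(n-1)I$. Together with the integral bound, this bounds $I$ uniformly, and hence also $e$ and $b$. ∎

**Lemma 2.** *If $u_q<\infty$, then $\min(h,N,J)<0$ just after $u_q$. Moreover $N/u$ and $J$ do not both vanish at $u_q$.*

*Proof.* The second statement follows from $W^2=N^2+IJ$ in the interior, and from (2.7) on the edges. For interior $q$ there are three kinds of exit.

- If $J=0$, then $a=b$ and $N=W=2pv$. So $J'=-2p\Phi<0$.
- If $N=0$, then $e/b=f/a<m$ and $J>0$. So $N'=(f^2/a^2-m^2)J<0$.
- If $h=0$, then either $h'<0$, or $h'=0$ and $h''=-I'/2(n-1)<0$ by (4.1).

On the edges we expand at small $u$.

- If $b_0=0$, then $b\equiv f\equiv0$ and $J=-a^2<0$.
- If $e_0=e_*$, then $h=O(u^3)$, and (4.1) gives $I'=m^2u\,(e_0^2-\frac12m^2b_0^2+\frac12e_0^2b_0^2)+O(u^3)>0$. So $(\Omega h)'=\Omega\,(e_*^2-I)/2(n-1)<0$, and $h<0$.
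- If $mb_0=e_0<e_*$, then $N$ and $ma-f$ are $O(u^3)$, while $I-m^2J=O(u^2)$. By (4.2), $(I-m^2J)'=-2de_0^2h+O(u^3)<0$. So $(\Omega N)'=\Omega(I-m^2J)<0$, and $N<0$. ∎

By Lemma 2 and continuous dependence on $q$, the data that exit form a relatively open subset of $\mathcal D$. On this subset $u_q$ is continuous, and so is

$$
\chi(q)=\big[\,N/u-\min(h/u,\,J)\,\big]_{u=u_q}.
$$

We have $\chi>0$ on the edge $b_0=0$ and $\chi\le0$ on the edge $mb_0=e_0$. Also, $\chi=0$ only if $h/u$ and $N/u$ vanish together.

Let $\mathcal Z$ consist of the survivors and the zeros of $\chi$. It is relatively closed in $\mathcal D$, and it meets the edge $e_0=e_*$ only at the corner $mb_0=e_*$.

### 4.3 Capture

Define

$$
\kappa=\frac fb,\qquad \Delta=\frac{W}{ab}=\frac ea-\frac fb,\qquad \varepsilon=p+\Delta+|\kappa-z| .
$$

A solution is *captured* at $u_0<u_q$ if $\varepsilon\le\eta$ and $b^2\le c^2+\eta$ there. The small constant $\eta$ is fixed by the next lemma.

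**Lemma 3.** *For small enough $\eta$, a solution captured at $u_0$ obeys $h\ge\frac12$ and*

$$
\varepsilon(u)\le C\varepsilon(u_0)\exp(-\delta(u-u_0))
$$

*for $u_0\le u\le u_q$. If it survives, it tends exponentially to (3.1), and*

$$
\Gamma=\big(1+O(\varepsilon(u_0))\big)\,\Gamma(u_0),\qquad \Gamma(u)\equiv(W+2p)\,V^{\nu/z}\,(b/c)^{(d+4)/z}. \tag{4.5}
$$

*Proof.* We work for as long as $b^2\le c^2+\nu/4z$ and $\varepsilon\le\eta_1$, with $\eta_1$ small. From $e\ge f$ we get $W\ge f(b-a)$, so $0\le1-a/b\le\Delta/\kappa$. Also $e=(\kappa+\Delta)a$. Thus $W,N,I,J$ are all $O(\Delta)$, and the constraint gives $1-h=O(p+\Delta)$. Hence

$$
\alpha=1+\tfrac12zb^2+O(\varepsilon),\qquad \beta=1-\tfrac12zb^2+O(\varepsilon),\qquad \theta=n+O(\varepsilon).
$$

Equations (2.4) and (2.6) give the exact relations

$$
\begin{aligned}
\Delta'&=\big(2\alpha-\theta-2\kappa-\Delta+\kappa a^2\big)\Delta+2\kappa p,\\
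\kappa'&=m^2-dh\kappa-\kappa^2(1-a^2)-(\alpha-\beta)\kappa .
\end{aligned} \tag{4.6}
$$

Substituting the estimates above,

$$
\begin{aligned}
p'&=-\big(n+O(\varepsilon)\big)\,p,\\
\Delta'&=-\big(\nu+2z(c^2-b^2)+O(\varepsilon)\big)\Delta+2\kappa p,\\
\kappa'&=-(\kappa-z)(\kappa+z+d)+O(p+\Delta),\\
(b^{-2})'&=z-\big(2(z-1)+O(\varepsilon)\big)\,b^{-2}.
\end{aligned} \tag{4.7}
$$

For small $\eta_1$, the first three equations form a triangular system with decay rates at least $n/2$, $\nu/4$ and $z$. This is where $\nu>0$ is needed. The stated bound on $\varepsilon$ follows. The fourth equation shows that $b$ decreases at $b^2=c^2+\nu/4z$.

Now choose $\eta<\min(\eta_1/C,\ \nu/4z)$. The working assumptions then never fail. For a survivor, the fourth equation also gives $b\to c$ exponentially. This convergence is uniform if $b(u_0)$ is bounded below.

It remains to prove (4.5). We have

$$
\alpha-\beta-fa=p+\tfrac12a(e-f)+\tfrac12f(b-a)=O(\varepsilon), \tag{4.8}
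$$

$$
(W+2p)'=(\alpha-\beta-\theta)(W+2p)-2p(\alpha-\beta-fa).
$$

Therefore

$$
(\ln\Gamma(u))'=zb^2-n+\frac\nu z\Big(1+\frac{zb^2}2\Big)+\frac{d+4}{z}\Big(z-1-\frac{zb^2}2\Big)+O(\varepsilon)=O(\varepsilon).
$$

Since $\nu<n$, we have $pV^{\nu/z}\to0$, so $\Gamma(u)\to\Gamma$ by (3.3). Integrating from $u_0$ gives (4.5). ∎

Call $q$ *good* if it survives and is captured at some time. By section 3.1, good data give asymptotically Schrödinger black branes with $0<\Gamma<\infty$. We set $\Gamma=\infty$ on the rest of $\mathcal Z$.

### 4.4 The dilute limit

**Lemma 4.** *All points of $\mathcal Z$ close enough to the origin are good. As $q\to0$ in $\mathcal Z$, we have $\Gamma\to0$ and (1.3) holds.*

*Proof.* At $q=0$ the solution is the AdS black brane,

$$
h=\tanh\frac{nu}2,\quad p=\frac n{\sinh nu},\quad S=U=\cosh^{2/n}\frac{nu}2,\quad V=\frac2nSh,\quad w=0 .
$$

The pair $(b,f)$ vanishes when $b_0=0$, and $(a,e)$ vanishes when $e_0=0$. So $(b,f)/b_0$ and $(a,e)/e_0$ are analytic in $q$ at the origin. At fixed $u>0$, the ratios $\kappa$ and $\lambda=e/a$ therefore have limits as $q\to0$ that do not depend on the direction of approach.

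These limits are positive and obey

$$
\kappa'=m^2-(dh+p)\kappa-\kappa^2,\qquad \lambda'=m^2-(dh-p)\lambda-\lambda^2 .
$$

Both tend to $z$ as $u\to\infty$, because $h\to1$, $p\to0$ and $m^2=z(z+d)$.

Fix a large $u_0$. For small $q$ we have $h/u>0$ on $[0,u_0]$, so a point of $\mathcal Z$ cannot exit by time $u_0$. It is captured at $u_0$, and $\varepsilon(u_0)$ can be made as small as we wish by first enlarging $u_0$. After capture $h\ge\frac12$, so the point cannot be a zero of $\chi$ and must be good. Since $b(u_0)\to0$, (4.5) gives $\Gamma\to0$.

After capture, the ratio $U/V$ decreases, and

$$
\big(\ln(VU/S^2)\big)'=p+\tfrac12N=O(\varepsilon),\qquad (w+U/V)'=-(\alpha-\beta-fa)\,U/V=O(\varepsilon)\,U/V .
$$

Integrate from $u_0$, then let $q\to0$ and finally $u_0\to\infty$. This gives $V_\infty U_\infty/S_\infty^2\to2/n$ and $w_\infty\to n/2$. By (3.2),

$$
Ts\simeq\frac{n}{16\pi G\,S_\infty^{\,n}},\qquad \frac{T\rho}{s}\simeq\frac{n^2}{16\pi^2S_\infty^2}.
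$$

Eliminating $S_\infty$ gives (1.3). ∎

### 4.5 The dense limit

**Lemma 5.** *Along every survivor, $S\to\infty$ and $V\to\infty$. There are constants $u_1,b_1,D>0$, independent of $q$, such that $b(u)\ge\exp(-D)\min(b_1,b(u_1))$ for $u\ge u_1$.*

*Proof.* Suppose $S$ is bounded, so that $\int h\,du<\infty$. By Lemma 1, a sequence of late translates converges to a solution of (2.4) with $h\equiv p\equiv0$ and $e,f,N,W\ge0$. The equation for $h$ gives $I\equiv e_*^2$. Then (4.1) gives $N\equiv0$, $efW\equiv0$ and $m^2J=I$.

It follows that $W^2=IJ>0$ and $e>0$, so $f\equiv0$. This contradicts $f'=m^2b>0$. Hence $S\to\infty$, and $V\to\infty$ because $\alpha>h$.

For the last claim, Lemma 1 and (4.6) give, when $u\ge1$,

$$
\kappa'\ge m^2-\kappa^2-(d+1/u+Cb)\,\kappa,\qquad (\ln b)'\ge\kappa(1-b^2)-1 .
$$

Choose $u_1$ large and $b_1<1$ small. For $u\ge u_1$ and $b\le b_1$, the positive root of this quadratic in $\kappa$ is close to $z>1$. Since $\kappa\ge0$, after a fixed time $D$ spent in the region $b\le b_1$ we have $\kappa(1-b_1^2)>1$. From then on $b$ increases until it leaves the region. During the time $D$, we have $(\ln b)'\ge-1$. ∎

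**Lemma 6.** *If good data $q_j$ converge to a point $q_*\in\mathcal D$ that is not good, then $\Gamma_j\to\infty$ and $s_j/\rho_j^{(n-z)/\nu}\to0$.*

*Proof.* The point $q_*$ survives, since the data that exit form an open set. Let $u_j$ be the first time $\ge1$ at which $q_j$ is captured. Capture is a closed condition that $q_*$ never meets, so $u_j\to\infty$.

The functions $S$ and $V$ are increasing. Lemma 5 applied to $q_*$ therefore gives $S_j(u_j)\to\infty$ and $V_j(u_j)\to\infty$. It also bounds $b_j$ below on $u\ge u_1$, uniformly in $j$.

We claim that $W_j(u_j)$ is bounded away from zero. If not, a subsequence of the translates by $u_j$ converges to a bounded solution on all of $\mathbb R$. This solution has $p\equiv0$, $b$ bounded below, and $W(0)=0$. By (2.6), $W\equiv0$, so $N\equiv IJ\equiv0$. The equation for $N'$ then gives $I\equiv J\equiv0$.

Hence $a=b$ and $e=f$, and the constraint gives $h=1$. The limit obeys $\kappa'=-(\kappa-z)(\kappa+z+d)$, whose only bounded non-negative solution on $\mathbb R$ is $\kappa=z$. The last equation of (4.7) then holds with no error term, and its only bounded solution is $b=c$.

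The limit is thus the fixed point (3.1). So $q_j$ was already captured at $u_j-1$ for large $j$, a contradiction. This proves the claim, and (4.5) at $u_0=u_j$ gives $\Gamma_j\to\infty$.

For the entropy, note that the convergence to (3.1) after $u_j$ is uniform in $j$. So $U_\infty$ and $S_\infty$ lie within fixed factors of the values of $Ur^{2-z}$ and $Sr$ at $u_j$. Using (3.2), (2.8) and the fact that $w$ increases,

$$
\frac{s}{\rho^{(n-z)/\nu}}\le\frac{\text{const}}{US^d\,W^{(n-z)/\nu}}\bigg|_{u_j},\qquad US^d\ge\Big(\frac{e_0b_0\,S^d}{W}\Big)^{1/2}.
$$

Here $W_j(u_j)$ is bounded above and below, and $e_0b_0$ is bounded below because $q_*$ is interior. Since $S_j(u_j)\to\infty$, the ratio tends to zero. ∎

### 4.6 Shooting

The map $\Gamma:\mathcal Z\to(0,\infty]$ is continuous. At points that are not good, this is Lemma 6.

At a good point, choose $u_0$ so late that the capture inequalities are strict and $\varepsilon(u_0)$ is arbitrarily small. Nearby points of $\mathcal Z$ are also captured at $u_0$. They are good, because $h\ge\frac12$ excludes $\chi=0$. Continuity then follows from (4.5).

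**Proof of (B).** Suppose some $\Gamma_0\in(0,\infty)$ is not attained. Use the coordinates $(mb_0/e_0,\,e_0)$ on the rectangle $[0,1]\times[e_1,e_*]$. By Lemma 4 we can take $e_1>0$ so small that $\Gamma<\Gamma_0$ wherever $\mathcal Z$ meets the bottom edge. Where $\mathcal Z$ meets the top edge, $\Gamma=\infty$. Within the rectangle, the sets

$$
\mathcal Z_-=\{\Gamma<\Gamma_0\}\cup\text{bottom},\qquad \mathcal Z_+=\{\Gamma>\Gamma_0\}\cup\text{top}
$$

are then compact and disjoint, and together they cover $\mathcal Z$. Define the continuous functions

$$
\varphi_1=\operatorname{dist}(q,\mathcal Z)\,\operatorname{sign}\chi,\qquad \varphi_2=\operatorname{dist}(q,\mathcal Z_-)-\operatorname{dist}(q,\mathcal Z_+),
$$

with $\varphi_1=0$ on $\mathcal Z$.

We have $\varphi_1\ge0$ on the left edge and $\varphi_1\le0$ on the right edge. We have $\varphi_2<0$ on the bottom and $\varphi_2>0$ on the top. The Poincaré–Miranda theorem [12] states that two continuous functions with these signs on the edges of a rectangle have a common zero. But $\varphi_1$ vanishes only on $\mathcal Z$, where $\varphi_2\ne0$. This contradiction shows that every $\Gamma_0$ is attained. ∎

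**Proof of (C).** Take a sequence of good data, and pass to any subsequence that converges in the closed triangle.

If $\Gamma\to0$, the limit is the origin, since $\Gamma$ is positive and continuous on $\mathcal Z$. Lemma 4 then gives (1.3).

If $T\to0$ at fixed $\rho$, then $\Gamma\to\infty$, so the limit is neither the origin nor a good point. Lemma 6 then gives $s\to0$. ∎

## 5. Discussion

A Schrödinger vacuum of (1.2) can be heated exactly when the number density has positive scaling dimension. The allowed range contains $z=2$ in every dimension, including the case $d=3$ relevant to cold atoms. So the scalar field of [3–5,7] is not needed for the existence of a horizon. The dilute law (1.3) does not depend on $z$, and it agrees with the equation of state of [7].

For every good solution, the left side of (4.8) is positive at all $u>0$. Hence $w+U/V$ decreases to $w_\infty$, and $0<w_\infty-w<U/V$. The constant-$t$ slices are therefore spacelike outside the horizon. The $\xi$ direction may be compactified without creating closed causal curves there.

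The system (2.4) also contains a candidate for the ground state at finite density. It is a fixed point with $p=0$, $\alpha=\zeta h$, $\beta=-dh/2$ and

$$
a^2=\frac{2(\zeta-1)}\zeta,\quad e=\zeta ha,\quad fb=nh,\quad f^2=\frac{nm^2}{\zeta+d},\quad h^2=\frac{2m^2(\zeta-2)}{d\,\zeta(\zeta+d)} .
$$

The remaining equation is $\theta h+I/2(n-1)=n$. For $z<2+d/2$, its left side is below $n$ at $\zeta=2+d/2$ and diverges as $\zeta\to\infty$. So there is a root $\zeta>2+d/2$. If this geometry controls the low-temperature limit, then $s\propto T^{d/2\zeta}$. We have not proved that it does.

Several other questions remain. We have not shown that the solution at given $(T,\rho)$ is unique or stable. Our boundary conditions allow the shift $\xi\to\xi+\mu t$, which leaves $T$, $s$ and $\rho$ unchanged, so defining a chemical potential requires a finer asymptotic analysis. Finally, part (A) covers the Abelian Higgs model of [1] at any coupling, but part (B) covers only its London limit.

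## References

1. K. Balasubramanian and J. McGreevy, "Gravity duals for non-relativistic CFTs," arXiv:0804.4053.
2. D. T. Son, "Toward an AdS/cold atoms correspondence: a geometric realization of the Schrödinger symmetry," arXiv:0804.3972.
3. C. P. Herzog, M. Rangamani and S. F. Ross, "Heating up Galilean holography," arXiv:0807.1099.
4. J. Maldacena, D. Martelli and Y. Tachikawa, "Comments on string theory backgrounds with non-relativistic conformal symmetry," arXiv:0807.1100.
5. A. Adams, K. Balasubramanian and J. McGreevy, "Hot spacetimes for cold atoms," arXiv:0807.1111.
6. L. Mazzucato, Y. Oz and S. Theisen, "Non-relativistic branes," arXiv:0810.3673.
7. P. Kovtun and D. Nickel, "Black holes and non-relativistic quantum systems," arXiv:0809.2020.
8. A. Herrera-Aguilar, J. E. Paschalis and C. E. Romero-Figueroa, "Hyperscaling violating Schrödinger black holes in Einstein-Maxwell-scalar theory," arXiv:2110.04445; A. Herrera-Aguilar et al., "Anisotropic Schrödinger black holes with hyperscaling-violation," arXiv:2112.12805.
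9. T. Andrade, C. Keeler, A. Peach and S. F. Ross, "Schrödinger holography for $z<2$," arXiv:1408.7103.
10. G. Bertoldi, B. A. Burrington and A. W. Peet, "Thermodynamics of black branes in asymptotically Lifshitz spacetimes," arXiv:0907.4755.
11. P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), chapter X.
12. W. Kulpa, "The Poincaré–Miranda theorem," Amer. Math. Monthly **104** (1997) 545.
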